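\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mH}{\mathcal H}
\newcommand{\mO}{\mathcal O}
\newcommand{\mP}{\mathcal P}
\newcommand{\mS}{\mathcal S}
\newcommand{\mT}{\mathcal T}
\newcommand{\mV}{\mathcal V}
\newcommand{\mY}{\mathcal Y}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sY}{\mathsf Y}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ve}{\varepsilon}
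\newcommand{\vt}{\vartheta}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Sharp sparsity thresholds]{Sharp sparsity thresholds for the spatial $\Lambda$--Fleming--Viot process in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a rare type in a spatial Lambda-Fleming-Viot process in dimension $d=1,2$, under static selection that approximates white noise. Events have radius of order $1/n$ and the rare type has density of order $1/K$. Klimek and Rosati proved convergence to the rough super-Brownian motion for $K=n^\varrho$ with $\varrho>3d/2$. We prove it for all $\varrho>0$, and give necessary and sufficient conditions in the whole range $K\gg1$ ($d=1$), $K\gg\log n$ ($d=2$). Within this range, in $d=2$, the usual renormalisation constant is correct exactly when $K\gg(\log n)^2$. Below this threshold genetic drift changes the constant, and we compute its new value. With that value, convergence is equivalent to an energy condition on the initial data, which all data satisfy exactly when $K\gg\log n\log\log n$.
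\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

While a mutation is rare, its carriers seldom compete with each other, and one expects them to evolve as a branching process. How rare they have to be depends on the dimension and on the selection acting on them. A natural setting for this question is the spatial Lambda-Fleming-Viot process (SLFV) of \cite{E,BEV}. In it, each reproduction event replaces a fraction $\mf u$ of the population in a ball of volume $n^{-d}$. If the rare type has density of order $1/K$, genetic drift has a macroscopic effect when $\mf u=n^{d-2}/K$. Without selection, Chetwynd-Diggle and Etheridge \cite{CDE} proved convergence to super-Brownian motion provided that
\begin{equation}\label{eq:range}
K/L\to\infty,\qquad\text{where } L=1\text{ if }d=1,\quad L=\log n\text{ if }d=2.
\end{equation}
Cox and Perkins \cite{CP} treated fixed $\mf u$, which leads to a different branching rate. Selection that is white in time was studied in \cite{CDK}.

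Klimek and Rosati \cite{KR} introduced a static selection coefficient $\xi^n-\mf c_n$, where $\xi^n$ approximates a white noise $\xi$ on the torus and $\mf c_n$ renormalises the Anderson Hamiltonian. Their main theorem identifies the limit as the rough super-Brownian motion of Perkowski and Rosati \cite{PR}, formally
\[
\partial_t\mY=\nu\Delta\mY+(\xi-\infty1_{\{d=2\}})\mY+\sqrt{\mY}\,\widetilde\xi ,
\]
with $\widetilde\xi$ a space-time white noise. It requires $K=n^\varrho$ with $\varrho>3d/2$, because the quadratic part $K^{-1}\xi^nY^2$ of the selection is estimated by supremum norms. We know of no later improvement.

Here we treat the entire range \eqref{eq:range}. In $d=1$ the theorem of \cite{KR} holds throughout. In $d=2$ it holds for $K\gg(\log n)^2$ and fails in the rest of the range. The reason is that the constant $c_n\asymp\log n$ of the linear theory has to be replaced by
\begin{equation}\label{eq:cstar}
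c_n^*=c_n\,\frac{1+\theta/2}{(1+\theta)^2},\qquad\theta=\frac{c_n}{2K}.
\end{equation}
With this constant, convergence holds under \eqref{eq:range} if and only if the initial data are not too concentrated (Theorem~\ref{thm:main}). Bounded densities always qualify. Arbitrary data qualify if and only if $K\gg\log n\log\log n$.

The proof starts from the observation that local polynomials of the process, although rough, gain one derivative when tested against a function that depends only on the environment. This lets us average out the small scales of the environment and obtain an effective equation (Theorem~\ref{thm:eff}). We analyse that equation with two known tools, the exponential transform of Hairer and Labb\'e \cite{HL} and the splitting of Da Prato and Debussche \cite{DPD}.

\subsection*{Discussion}
The following heuristic explains the thresholds. For a nonlinearity $f(X)\xi$ the counterterm is proportional to $ff'(X)$, see \cite{GIP,H}. Here $f(X)=X(1-X)$, and the model can only subtract a multiple of $f$. The difference $ff'-f=-2X^2(1-X)$ acts as a competition of strength $\log n/K$. An initial atom feels it for a logarithmically long time, which produces the factor $\log\log n$. Moreover, $f$ and $ff'$ are damped by the probabilities that two, respectively three, nearby lineages do not coalesce. These are about $(1+\theta)^{-1}$ and $(1+\theta)^{-3}$, and summing over scales gives \eqref{eq:cstar}. The exponent $3$ is known for planar random walks \cite{CMP}, and the weakening of selection by coalescence in the planar SLFV is studied in \cite{EFPS}.

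We do not settle the range $1\ll K\ls\log n$ in $d=2$. There we expect a smaller branching rate and, for $K\asymp\log n$, a competition term that survives in the limit.

\subsection*{Structure of the paper}
Section~\ref{sec:model} contains the model and the results. Section~\ref{sec:limit} derives the scaling limit from the effective equation. That equation is proved in Sections~\ref{sec:weak} and~\ref{sec:ren}. The appendix collects the estimates on the environment.

\section{Model and main results}\label{sec:model}

\subsection{Notation}
Let $d\in\{1,2\}$, $\TT^d=\mathbb R^d/\mathbb Z^d$ and $e_k(x)=e^{2\pi ik\cdot x}$. The integer $n$ is always large. We write $\|\cdot\|_p$ for the $L^p(\TT^d)$ norm, $\|\cdot\|_1$ also for total variation, and $\mC^s$, $H^s$ for the H\"older--Besov and Sobolev spaces. Let $\chi$ and $\chi_Q$ be the uniform probability densities on the centred ball and cube of volume $n^{-d}$, and let $\Pi f=\chi*f$. Fix $m\in\{1,3\}$ and set
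\[
\mA=n^2(\Pi^{m+1}-1),\qquad\lambda_k=n^2\big(1-\hat\chi(k)^{m+1}\big)\asymp(|k|\wedge n)^2 .
\]
Then $\lambda_k=4\pi^2\nu|k|^2(1+O(|k|^2/n^2))$, with $\nu=(m+1)/24$ if $d=1$ and $\nu=(m+1)/(8\pi)$ if $d=2$. The semigroups $P_s=e^{s\mA}$ and $\sP_s=e^{s\nu\Delta}$ have kernels $p_s$ and $\mathsf p_s$. We put $q_s=\Pi^mp_s$ and $\bar s=s+n^{-2}$.

Let $\rho$ be smooth, radial and nonincreasing, equal to $1$ on $\{|k|\le1\}$ and to $0$ on $\{|k|\ge2\}$. Let $\bar n$ be the largest power of two not exceeding $n/4$. For dyadic $M$ set $S_M=\rho(D/M)$ if $M<\bar n$ and $S_M=1$ if $M\ge\bar n$, and let $\Delta_M=S_M-S_{M/2}$. Sums over $M$ run over dyadic $M\le\bar n$.

\subsection{The rescaled process in a random environment}

\begin{assumption}[Environment]\label{ass:env}
Tile $\TT^d$ by cubes of side $1/n$. The function $n^{-d/2}\xi^n$ is constant on each cube, and its values are i.i.d., centred, of variance one and bounded by $2$. We set $V=\xi^n-\mf c_n$, where $\mf c_n$ is deterministic and $|\mf c_n|\le n^2/2$.
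\end{assumption}

\begin{definition}
Let $K=K_n\ge1$ and $\mf u=n^{d-2}/K$. Given $V$, the process $X_t\colon\TT^d\to[0,1]$ is driven by a Poisson process of events $(t,y)$ with intensity $n^4K\ud t\ud y$. Write $\bar X=\Pi^mX$. At an event, a type $\mf t_y\in\{0,1\}$ is drawn with mean
\begin{equation}\label{eq:type}
\bar X(y)+n^{-2}V(y)\bar X(y)(1-\bar X(y)),
\end{equation}
and $X$ becomes $X+\mf u(\mf t_y-X)$ on the ball of volume $n^{-d}$ around $y$. We set $Y=Y^n=KX$.
\end{definition}

For $m=3$ and $K=n^\varrho$ this is the process of \cite[Theorem 1]{KR}, with neutral and selective events merged. For $m=1$ it is the usual SLFV, without the extra averaging introduced there. The expression \eqref{eq:type} increases with $X$ and with $V$. Using the same events and the same uniform variables, we may therefore couple the processes so that $X$ decreases with $\mf c_n$.

Put $h=K\bar X(1-\bar X)$, $b=Vh$, $\mathsf D=K(\bar X-\Pi X)^2$ and $\Theta=h+\mathsf D$. Compensating the jumps gives
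\begin{equation}\label{eq:sde}
\ud Y=(\mA Y+\Pi b)\ud t+\ud\mf M .
\end{equation}
The martingale $\mf M(\varphi)$ has jumps $n^{-2}\Pi((\mf t_y-X)\varphi)(y)$. Hence
\begin{equation}\label{eq:qv}
\begin{gathered}
\tfrac{\mathrm d}{\mathrm dt}\la\mf M(\varphi)\ra\le\la Y+2\Pi^{m+1}Y,|\varphi|^2\ra,\\
\tfrac{\mathrm d}{\mathrm dt}\la\mf M(\varphi)\ra=\la\Theta,|\varphi|^2\ra+O\big(n^{-1}\|\varphi\|_{C^1}^2\|Y\|_1\big).
\end{gathered}
\end{equation}

\subsection{Sparse regime}
In $d=1$ let $c_n=c_n^*=\bar c_M=0$. In $d=2$ let
\[
c_n=\sum_{k}\frac{\hat\chi(k)^{m+1}\hat\chi_Q(k)^2}{1+\lambda_k}=\frac{\log n}{2\pi\nu}+O(1),\qquad
\bar c_M=\sum_k\frac{\rho(k/M)^2}{1+4\pi^2\nu|k|^2},
\]
and define $c_n^*$ by \eqref{eq:cstar}. For a white noise $\xi$, the Anderson Hamiltonian $\mH$ is the resolvent limit of $\nu\Delta+\rho(D/M)\xi-\bar c_M$ as $M\to\infty$. It is selfadjoint, with discrete spectrum and continuous eigenfunctions; see \cite{AC} and \cite[Section 1]{KR}.

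\begin{definition}\label{def:rsbm}
Let $a\in\mathbb R$. A continuous process $\mY$ of finite measures on $\TT^d$ is a rough super-Brownian motion for $\mH+a$ if the following holds conditionally on $\xi$. For every finite linear combination $\varphi$ of eigenfunctions of $\mH$,
\[
\la\mY_t,\varphi\ra-\la\mY_0,\varphi\ra-\int_0^t\la\mY_s,(\mH+a)\varphi\ra\ud s
\]
is a square integrable martingale with quadratic variation $\int_0^t\la\mY_s,\varphi^2\ra\ud s$.
\end{definition}

By \cite[proof of Theorem 1, Step 3]{KR}, the conditional law of $\mY$ is determined by $\mY_0$. Moreover, for smooth $\varphi\ge0$,
\begin{equation}\label{eq:laplace}
\EE\big[e^{-\la\mY_t,\varphi\ra}\,\big|\,\xi\big]=e^{-\la\mY_0,\mathsf u_t\ra},\qquad
\partial_t\mathsf u=(\mH+a)\mathsf u-\tfrac12\mathsf u^2,\quad\mathsf u_0=\varphi .
\end{equation}

\begin{assumption}[Initial data]\label{ass:init}
The functions $0\le Y^n_0\le K_n$ are deterministic and converge weakly to a finite measure $\mY_0$.
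\end{assumption}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{ass:env} and~\ref{ass:init} and condition \eqref{eq:range} hold. For $a\in\mathbb R$ consider the following statements.
\begin{itemize}
\item[(a)] $Y^n$ converges in distribution, in the Skorohod space of measure-valued paths, to the rough super-Brownian motion for $\mH+a$ started at $\mY_0$.
\item[(b)] $c_n^*-\mf c_n\to a$.
\item[(c)] There are $0\le f_n\le Y_0^n$ with $\|Y_0^n-f_n\|_1\to0$ and $\frac LK\|f_n\|_{H^{-1}}^2\to0$.
\end{itemize}
If {\rm(b)} holds, then {\rm(a)} is equivalent to {\rm(c)}. If {\rm(c)} holds and $\mY_0\ne0$, then {\rm(a)} is equivalent to {\rm(b)}.
\end{theorem}

Condition (c) always holds if $d=1$, or if $Y_0^n$ is bounded in $H^{-1}$. Let us call a sequence $(\mf c_n)$ \emph{correct} if (a) holds with $a=0$ for all initial data as in Assumption~\ref{ass:init}.

\begin{corollary}\label{cor}
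\begin{itemize}
\item[i)] If $K_n\not\to\infty$, no sequence is correct. If $d=1$ and $K_n\to\infty$, then $\mf c_n=0$ is correct.
\item[ii)] Let $d=2$ and assume \eqref{eq:range}. Then $(c_n)$ is correct if and only if $K_n/(\log n)^2\to\infty$. If $\mf c_n=c_n$ and $K_n/(\log n)^2\to\beta\in(0,\infty)$, then {\rm(a)} holds with $a=-3/(16\pi^2\nu^2\beta)$.
\item[iii)] Let $d=2$ and assume \eqref{eq:range}. A correct sequence exists if and only if $K_n/(\log n\log\log n)\to\infty$. In that case $(c_n^*)$ is correct.
\end{itemize}
In particular, for $K_n=n^\varrho$ the sequence $(c_n)$ is correct if and only if $\varrho>0$.
\end{corollary}

\begin{remark}
The constant used in \cite{KR} has numerator $\hat\chi^2\hat\chi_Q$. It differs from $c_n$ by a convergent Riemann sum, which only shifts $a$. For $m=3$, Taylor's formula gives a diffusivity $\nu$ that is half the value $\nu_0$ printed in the arXiv version of \cite{KR}. This value plays no role in the facts quoted above.
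\end{remark}

\subsection{Proof methods}\label{sec:methods}
Unless stated otherwise, we assume from now on \eqref{eq:range} and (b). Put $\ve=1/K$ and $a_n=c_n^*-\mf c_n$. In $d=2$ let $\ell=\log L$ and $\mf q=\log(K\wedge n)$, and fix a large absolute constant $C_0$. Choose dyadic numbers $N$ and $\Lambda_0$, and define $\tau$ and $\Lambda$, by
\[
N\asymp\mf qL^{4/5},\qquad\Lambda_0\asymp L^{C_0},\qquad\tau=\Lambda_0^{-12},\qquad\Lambda=\tau^{-2}.
\]
Note that $N\le L^2$ and $\ve N\ls\ell L^{-1/5}$. By Parseval's identity,
\begin{equation}\label{eq:G}
G(s):=\int_0^s\|q_r\|_2^2\ud r=\frac{\log(1+n^2s)}{8\pi\nu}+O(1),\qquad s\le1 .
\end{equation}
We set $\omega(s)=1+\ve G(s)$ and
\[
\gamma=\frac1{\omega(\tau)}\to1,\qquad g_0=\frac{c_n}2-G(\tau),\qquad\alpha=2\gamma\ve c_n^*\asymp\ve L\to0,\qquad\sY=\sP_\tau Y .
\]
In $d=1$ we take $\gamma=1$, a dyadic $\Lambda\asymp(K\wedge n)^{1/20}$, and a large dyadic constant $N$. In both cases put $\xi^>=(1-S_\Lambda)\xi^n$ and
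\[
H=\nu\Delta+\gamma S_\Lambda\xi^n-\gamma^2\bar c_\Lambda+\gamma a_n,\qquad W=\gamma(1-\nu\Delta)^{-1}S_\Lambda\xi^n .
\]
As in \cite{HL},
\[
\widetilde H:=e^{-W}He^W=\nu\Delta+2\nu\nabla W\cdot\nabla+U,\qquad U=\nu|\nabla W|^2+W-\gamma^2\bar c_\Lambda+\gamma a_n .
\]
Let $\delta=1/100$ and $\kappa=\delta/10$. By Lemma~\ref{lem:good}, $(W,U)$ converges in law in $\mC^{1-\kappa}\times\mC^{-\kappa}$ to the pair associated with $\mH+a$. For $\varsigma>0$ the same lemma provides events $\mathcal G_n$, of probability at least $1-\varsigma$, on which the environment obeys deterministic bounds.

Fix $T\ge1$ and large $R,R'$. Off $\mathcal G_n$ set $\sigma=0$. On $\mathcal G_n$ let $\sigma$ be the first time $t$ at which $t=T$, or $\|Y_t\|_1\ge R$, or, if $d=2$,
\begin{equation}\label{eq:stop}
\mathcal E_t:=\int_0^t\ell^{-1}\|\sY_s\|_2^2+\|\sY_s\|_{H^{-\delta}}^2\ud s\ge R' .
\end{equation}
Implicit constants may depend on $T,\varsigma,R,R',C_0$. In expressions $L^C$, the exponent is absolute and does not depend on $C_0$. For a process with values in a Hilbert space, by default $L^2(\TT^d)$, we write
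\[
\nn F^2=\EE\Big[\int_0^\sigma|F_t|^2\ud t\,\Big|\,\xi^n\Big].
\]
The symbol $\mO(x)$ stands for a random field with $\sup_{t\le\sigma}\|F_t\|_1\ls x$.

A function $\varphi=e^W\psi$ on $\TT^d$, with values in a separable Hilbert space, is \emph{admissible} if it depends only on the environment and if, on $\mathcal G_n$,
\[
\|\psi\|_\infty\ls1,\qquad\|\psi\|_{\mC^{3/2}}\ls N^{3/2},\qquad\|\varphi\|_{C^5}\ls\Lambda^{10}.
\]

\begin{theorem}[Effective equation]\label{thm:eff}
We have $\nn{\Pi Y}^2\ls L$. There is a field $F$ such that, for admissible $\varphi$ and $t\le\sigma$,
\[
\la Y_t,\varphi\ra=\la Y_0,\varphi\ra+\int_0^t\big(\la Y_s,H\varphi\ra+\la F_s,\varphi\ra+\mf r_s\big)\ud s+\mf M_t(\varphi)+\mf r'_t ,
\]
where the following holds.
\begin{itemize}
\item[i)] If $d=1$, then $F=0$, $\mf r'=0$ and $\EE\int_0^\sigma|\mf r|\to0$.
\item[ii)] If $d=2$, then $\EE\int_0^\sigma|\mf r|\ls L^{-1/6}$, $\EE\sup_{t\le\sigma}|\mf r_t'|\ls L^{-10}$ and
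\[
F=-\alpha\big(\sY^2-\ve\sY^3-\gamma g_0Y\big)+\mO(\alpha).
\]
\item[iii)] If $d=2$, then moreover $\nn{S_Mb}\ls L^{-1/10}NM$ for $M\ge N$, and there is a field $\Theta'$ with
\[
\EE\int_0^\sigma\|\Theta'\|_1\ls\ve\ell,\qquad\EE\sup_{t\le\sigma}\Big\|\int_0^t(\Theta-\gamma Y-\Theta')\Big\|_{(C^5)^*}\ls\Lambda^{-19}.
\]
\end{itemize}
\end{theorem}

\section{Convergence to the rough super-Brownian motion}\label{sec:limit}

In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:eff}. Let $\sT_t=e^{tH}$ and $\sR_t=\sT_t-\sP_t$. We denote by $\|\cdot\|_{\mS}$ the norm dual to $\mC^{2\delta}$, so that $\|fg\|_{\mS}\ls\|f\|_{H^\delta}\|g\|_{H^{-\delta}}$.

\begin{lemma}\label{lem:semi}
The following holds uniformly for $(W,U)$ in a bounded subset of $\mC^{1-\kappa}\times\mC^{-\kappa}$.
\begin{itemize}
\item[i)] For large $\lambda$ the operator $(\lambda-\widetilde H)^{-1}\colon L^\infty\to\mC^{3/2}$ is bounded and depends continuously on $(W,U)$. For smooth $g$ we have $\lambda(\lambda-\widetilde H)^{-1}g\to g$ uniformly as $\lambda\to\infty$.
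\item[ii)] If $d=2$ and $t\le T+1$, then
\begin{gather*}
\|\sT_t\|_{L^2\to L^\infty}\ls t^{-\frac12},\qquad\|e^{-W}\sT_t\|_{L^2\to\mC^{3/2}}\ls t^{-\frac54},\qquad\|\sT_t\|_{\mS\to H^\delta}\ls t^{-\frac{1+3\delta}2},\\
\|\sR_t\|_{L^2\to L^2}\ls t^{\frac{1-\delta}2},\qquad\|\sR_t\|_{L^1\to H^\delta}\ls t^{-2\delta}.
\end{gather*}
\end{itemize}
\end{lemma}

\begin{proof}
By the product estimates \cite[Theorems 2.82, 2.85]{BCD}, $\widetilde H-\nu\Delta$ maps $B^{1+2\kappa}_{p,\infty}$ to $B^{-\kappa}_{p,\infty}$. A Neumann series gives i). For $p\in\{2,\infty\}$ and $0<s\le3/2$, Duhamel's formula and Gronwall's lemma give
\[
\|e^{t\widetilde H}\|_{L^p\to B^s_{p,\infty}}\ls t^{-s/2},\qquad\|e^{t\widetilde H}-\sP_t\|_{L^p\to L^p}\ls t^{1/2-2\kappa}.
\]
The first three bounds in ii) follow from the inequality $\|f\|_\infty\ls\|f\|_2^{1/3}\|f\|_{B^{3/2}_{2,\infty}}^{2/3}$, the semigroup property and the symmetry of $\sT_t$.

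The commutator of $e^W$ and $\sP_t$ has norm $\ls t^{(1-\kappa)/2}$ on $L^p$. Hence $\|\sR_t\|_{L^p\to L^p}\ls t^{(1-\delta)/2}$ for $p=2,\infty$, and for $p=1$ by symmetry. The identity $\sR_{2t}=\sR_t\sT_t+\sP_t\sR_t$ then gives $\|\sR_t\|_{L^1\to L^2}\ls t^{-\delta/2}$. Interpolating with $\|\sR_t\|_{L^1\to H^{3/4}}\ls t^{-7/8}$ proves the last bound.
\end{proof}

In $d=2$ the effect of the initial data is described by the deterministic equation
\begin{equation}\label{eq:u}
\partial_tu=\nu\Delta u+F^u,\qquad F^u=-\alpha u^2(1-\ve u),\qquad u_0=\sY_0 .
\end{equation}
By comparison, $0\le u_t\le\sP_{t+\tau}Y_0\le K$ and $\|u_t\|_p\ls(t+\tau)^{1/p-1}$. Also $\int_0^T\|F^u\|_1\le\|Y_0\|_1$. Duhamel's formula on $[t/2,t]$ gives $\|u_t\|_{H^\delta}\ls t^{-(1+\delta)/2}$.

\begin{proposition}\label{prop:wick}
Let $d=2$. Then $\sup_{t\le\sigma}\|\int_0^t(F-F^u)\|_{\mS}\to0$ in probability, and $\lim_{R'\to\infty}\limsup_n\PP(\mathcal E_\sigma\ge R')=0$.
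\end{proposition}

\begin{proof}
All stochastic integrals are stopped at $\sigma$, and time norms are taken over $[0,\sigma]$. We write $\mathsf K$ and $\mathsf K'$ for tight sequences of random variables, where the tail bounds for $\mathsf K$ do not depend on $R'$. Let $t_0=N^{-2}$, $\varpi=2/(1-\delta)$ and $\mV=L^\varpi H^\delta$.

\emph{Step 1: Mild formulation.} Take $\lambda$ so large that $\mathsf L=\lambda-H\ge1$ on $\mathcal G_n$. Consider the $L^2$-valued test function $\varphi(x)=\mathsf L^{-1/2}\sT_{t_0/2}\delta_x$. Since
\[
\|\mathsf L^{-1/2}f\|_2^2=2\int_0^\infty e^{-2\lambda s}\|\sT_sf\|_2^2\ud s,
\]
Lemma~\ref{lem:semi} gives $\|\varphi\|^2_\infty\ls\ell$, $\|e^{-W}\varphi\|^2_{\mC^{3/2}}\ls N^3$ and $\|H^j\varphi\|_\infty\ls N^{2j}$ for $1\le j\le3$. The potential of $H$ has $C^j$ norm $\ls\Lambda^{j+2}$, so elliptic regularity shows that $\ell^{-1/2}\varphi$ is admissible.

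Theorem~\ref{thm:eff} is now a linear equation for $\la Y,\varphi\ra$. Solving it and applying $\mathsf L^{1/2}\sT_{t_0/2}$, we get
\[
\sT_{t_0}Y_t=\sT_{t+t_0}Y_0+\int_0^t\sT_{t-s+t_0}(F_s\ud s+\ud\mf M_s)+w^1_t ,
\]
with $\|w^1\|_{L^2L^2}\ls\sqrt\ell\,(\int|\mf r|+N^3\sup|\mf r'|)$. Here we used the identity above for $\mf r$, and an integration by parts for $\mf r'$. Next, by \eqref{eq:sde},
\[
(\sP_\tau-\sP_{t_0})Y_t=(\sP_{t+\tau}-\sP_{t+t_0})Y_0+\int_0^t(\sP_{t-s+\tau}-\sP_{t-s+t_0})\ud\mf M_s+w^2_t .
\]
The time integral of this multiplier at frequency $k$ is $\ls(N\vee|k|)^{-2}$, and the term $(\mA-\nu\Delta)Y$ contributes $O(1/n)$. Thus $\nn{w^2}\ls\sum_{M\ge N}M^{-2}\nn{S_Mb}+1/n\ls L^{-1/10}$. Finally,
\[
\nn{\sR_{t_0}Y}\ls N^{\delta-1}\nn{\Pi Y}+N^2n^{-2\delta}\ls L^{-1/4},
\]
and $\int_0^t(\sP_{t-s+t_0}-\sP_{t-s})F^u_s\ud s$ has $L^2L^2$ norm at most $t_0\|F^u\|_{L^2L^2}\ls t_0L\sqrt\ell$. Adding the two equations and subtracting \eqref{eq:u}, we obtain
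\begin{equation}\label{eq:split}
\sY=u+Z+v+w,\qquad\EE\|w\|_{L^2L^2}\ls L^{-1/10},
\end{equation}
where $Z_t=\int_0^t\sP_{t-s+\tau}\ud\mf M_s$ and
\[
v_t=v^0_t+\int_0^t\sT_{t-s+t_0}(F_s-F^u_s)\ud s,\qquad
v^0_t=\sR_{t+t_0}Y_0+\int_0^t\sR_{t-s+t_0}(F_s^u\ud s+\ud\mf M_s).
\]
By \eqref{eq:qv}, Lemma~\ref{lem:semi} and the Burkholder--Davis--Gundy inequality, using only the bound on the mass,
\begin{equation}\label{eq:K}
\|v^0\|_{\mV}+\ell^{-1/2}\|Z\|_{L^2L^2}+\|Z\|_{L^4H^{-\delta}}\le\mathsf K .
\end{equation}
Here and below jumps are negligible, since their size is at most $n^{-2}$ times a power of $L$.

\emph{Step 2: The square of $Z$.} This step is a version of the renormalisation of self-intersections of super-Brownian motion, cf.\ \cite{R}. By \eqref{eq:stop}, $\nn{\sP_s\sY}\ls\sqrt\ell\wedge s^{-\delta/2}$. Since $\mathsf p_s^2\ls s^{-1}\mathsf p_s$, the Burkholder--Davis--Gundy and Minkowski inequalities give
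\begin{equation}\label{eq:Z4}
\nn{(\sP_sZ)^2}\ls\int_s^{s+T}\frac{\sqrt\ell\wedge r^{-\delta/2}}{r+\tau}\ud r\ls\ell^{3/2}\wedge s^{-\delta/2}.
\end{equation}
It\^o's formula for the martingale $r\mapsto\sP_{t-r}Z_r(x)$ gives $Z_t^2=2\mathcal W_t+[Z]_t$. Here $[Z]_t(x)$ is its bracket at $r=t$, and
\[
\mathcal W_t(x)=\int_0^t\sP_{t-r}Z_{r-}(x)\ud\mf M_r\big(\mathsf p_{t-r+\tau}(x-\cdot)\big).
\]
For every $M\ge1$, by the Bernstein and Jensen inequalities,
\[
\big\|\rho(D/M)\big(\mathsf p_{s+\tau}(\cdot-y)\sP_sZ\big)\big\|_2^2\ls(M^2\wedge s^{-1})\,\sP_{s+\tau}[(\sP_sZ)^2](y).
\]
Thus \eqref{eq:qv} and \eqref{eq:Z4} yield $\nn{\rho(D/M)\mathcal W}^2\ls\int_0^T(M^2\wedge s^{-1})s^{-\delta}\ud s\ls M^{2\delta}$. It follows that $\|\mathcal W\|_{L^2\mS}\le\mathsf K'$.

By \eqref{eq:qv}, $[Z]_t=\int_0^t\mathsf p^2_{s+\tau}*\Theta_{t-s}\ud s$, up to an error of mean size $O(n^{-1/2})$. Theorem~\ref{thm:eff} iii) and an integration by parts in time allow us to replace $\Theta$ by $\gamma Y$. The cost in $L^1L^1$ has mean $O(\ve\ell^2+\Lambda^{-1})$. Let $g(s)=\|\mathsf p_{s+\tau}\|_2^2\ls1/s$. Then $\int_0^Tg=g_0+O(1)$ by \eqref{eq:G}, and $\|\mathsf p^2_{s+\tau}*Y-g(s)Y\|_{\mS}\ls s^{\delta-1}$. Altogether,
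\begin{equation}\label{eq:wick}
Z^2-\gamma g_0Y=F^0+E+E',\qquad F^0_t=\gamma\int_0^Tg(s)\big(Y_{t-s}1_{\{s\le t\}}-Y_t\big)\ud s,
\end{equation}
with $\|E\|_{L^2\mS}\le\mathsf K'$ and $\|E'\|_{L^1L^1}\le L^{-1/2}\mathsf K'$.

\emph{Step 3: The remainder $v$.} By \eqref{eq:split} and $0\le\sY,u\le K$,
\begin{align*}
\sY^2-u^2&=Z^2+2Z(u+v)+2uv+v^2+w(2\sY-w),\\
\ve|\sY^3-u^3|&\ls u|v|+v^2+\sqrt\ve(\sY+u)^{3/2}|Z|+\ve Z^2|v|+(\sY+u+|v|)|w| .
\end{align*}
With \eqref{eq:K}--\eqref{eq:wick} and H\"older's inequality, this gives $F-F^u=-\alpha\sum_{j=0}^3F^j$, where
\begin{gather*}
\|F^1\|_{L^{5/4}\mS}\le\mathsf K'(1+\|v\|_{\mV}),\qquad|F^2|\ls u|v|+v^2,\\
\|F^3\|_{L^1L^1}\le L^{-1/11}\mathsf K'(1+\|v\|_{\mV}).
\end{gather*}
We estimate $\int_0^t\sT_{t-s+t_0}F^j_s\ud s$ in $\mV$, using $\|\sT_t\|_{L^1\to H^\delta}\ls t^{-(1+\delta)/2}$.
\begin{itemize}
\item For $F^0$ the norm is $\ls1$. Indeed, $\|\partial_t\sT_t\|_{L^1\to H^\delta}\ls t^{-(3+\delta)/2}$ by selfadjointness, so a time shift by $s$ costs $s^{(1-\delta)/2}$, which is integrable against $g$.
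\item For $F^1$, Lemma~\ref{lem:semi} and Young's inequality give $\|F^1\|_{L^{5/4}\mS}$.
\item For $v^2$, the Hardy--Littlewood--Sobolev inequality in time gives $\|v\|_{\mV}^2$.
\item For $u|v|$, let $1/p=1-\delta/2$. Then $\|u_sv_s\|_p\ls s^{-1/2}\|v_s\|_{H^\delta}$. Since $L^p\subset H^{\delta-1}$, also $\|\sT_t\|_{L^p\to H^\delta}\ls t^{-1/2}$. The kernel $(t-s)^{-1/2}s^{-1/2}$ is bounded on $L^\varpi$ because $\varpi>2$. This gives $\|v\|_{\mV}$.
\item For $F^3$, Young's inequality gives $t_0^{-\delta}\|F^3\|_{L^1L^1}$, and $t_0^{-\delta}\le L^{4\delta}\le L^{1/11}$.
\end{itemize}
Therefore $\|v\|_{\mV}\le\mathsf K+\alpha\mathsf K'(1+\|v\|_{\mV})^2$. The same inequality holds on every interval $[0,t]\subset[0,\sigma]$. Since $\alpha\to0$, continuity in $t$ implies $\|v\|_{\mV}\le\mathsf K+1$ with probability tending to one. The first claim now follows from the bounds on the $F^j$ and from $\|\int_0^tF^0\|_1\ls1$. The second follows from \eqref{eq:split} and \eqref{eq:K}.
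\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Steps 1--4 we assume (b). Put $F^u=0$ if $d=1$.

\emph{Step 1: Removing the stopping time.} For smooth $g$ and large $\lambda$ let $\varphi_n=e^W\lambda(\lambda-\widetilde H)^{-1}g$, so that $H\varphi_n=\lambda(\varphi_n-e^Wg)$. We set $\varphi_n=0$ if $(W,U)$ lies outside a fixed large ball. By Lemma~\ref{lem:semi} and elliptic regularity, $\varphi_n$ is admissible. Theorem~\ref{thm:eff} and Proposition~\ref{prop:wick} give
\begin{equation}\label{eq:mp}
\la Y_t-Y_0,\varphi_n\ra=\int_0^t\la Y_s,H\varphi_n\ra+\la F^u_s,\varphi_n\ra\ud s+\mf M_t(\varphi_n)+o(1)
\end{equation}
in probability, uniformly in $t\le\sigma$. Since $\|\Theta-\Pi^mY\|_1\ls\ve\|\Pi Y\|_2^2$ and $\ve L\to0$, we also have
\begin{equation}\label{eq:mp2}
\la\mf M(\varphi_n)\ra_t=\int_0^t\la Y_s,\varphi_n^2\ra\ud s+o(1).
\end{equation}
For $g=1$ we have $\varphi_n\asymp1$ and $H\varphi_n\le\lambda\varphi_n$ on $\mathcal G_n$. As $F^u\le0$, Gronwall's lemma gives
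\[
\sup_{t\le\sigma}\|Y_t\|_1\le C\big(1+\sup_{t\le\sigma}|\mf M_t(\varphi_n)|\big)+o(1).
\]
Moreover $\EE\,\mf M_\sigma(\varphi_n)^2\le CR$. In both bounds $C$ is independent of $R$ and $R'$. Hence the mass reaches $R$ by time $\sigma$ with probability at most $C/R+o(1)$. Choosing $\varsigma$, $R$, $R'$ in this order makes $\limsup_n\PP(\sigma<T)$ as small as we like. So \eqref{eq:mp} and \eqref{eq:mp2} hold on $[0,T]$, and $\sup_{t\le T}\|Y_t\|_1$ is tight.

\emph{Step 2: Condition {\rm(c)} is equivalent to $\mathsf l_n:=\int_0^T\|F^u\|_1\to0$.} Both hold if $d=1$, so let $d=2$. Assume (c). Then $u$ dominates the solution of $\partial_tu'=\nu\Delta u'-\alpha u'^2$ with $u'_0=\sP_\tau f_n$. Hence
\[
\mathsf l_n=\|u_0\|_1-\|u_T\|_1\le\|Y_0-f_n\|_1+\alpha\int_0^T\|\sP_tf_n\|_2^2\ud t\to0 .
\]
Conversely, let $\mathsf l_n\to0$. We have $\ve\iint u^3\ls\ve\int_0^T(K\wedge t^{-1})^2\ud t\ls1$, so $\alpha\iint u^2\to0$. For $t\ge\tau$ write
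\[
u_{t-\tau}=\int Y_0(x)\,\tilde{\mathsf p}_t(x,\cdot)\ud x ,
\]
where $\tilde{\mathsf p}$ is the density of Brownian motion with generator $\nu\Delta$, killed at rate $\alpha u_{t-\tau}(1-\ve u_{t-\tau})$ at times $t\ge\tau$. Fix a small $\delta_0>0$. Let $A$ be the set of starting points from which killing before time $T+\tau$ has probability at most $\delta_0$, and put $f_n=Y_01_A$. Then $\|Y_0-f_n\|_1\le\mathsf l_n/\delta_0$. For $x,x'\in A$ and $\tau\vee|x-x'|^2\le t\le1$,
\[
\la\tilde{\mathsf p}_t(x,\cdot),\tilde{\mathsf p}_t(x',\cdot)\ra\ge\mathsf p_{2t}(x-x')-2\delta_0\|\mathsf p_t\|_\infty\gtrsim1/t .
\]
Integrating in $t,x,x'$ and using $f_n\le K$ for the pairs with $|x-x'|^2\le\tau$, we get
\[
\|f_n\|_{H^{-1}}^2\ls\iint f_n(x)f_n(x')\log\frac1{|x-x'|^2}\ud x\ud x'\ls\iint u^2+K\tau .
\]
Since $\alpha K\tau\to0$, this proves (c).

\emph{Step 3: {\rm(c)} implies {\rm(a)}.} By Step 2 we may drop $F^u$ from \eqref{eq:mp}. By Skorohod's theorem, assume that $(W,U)$ converges almost surely. Take a countable family of balls, of $\lambda$ and of $g$, the latter dense in $C(\TT^d)$. Every subsequence has a further subsequence along which, for almost every realisation of the environments, \eqref{eq:mp} and \eqref{eq:mp2} hold in conditional probability for this family.

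Fix such a realisation. By Lemma~\ref{lem:semi}, $\varphi_n\to\varphi$ and $H\varphi_n\to(\mH+a)\varphi$ uniformly, and these limits $\varphi$ are dense in $C(\TT^d)$. The Gronwall argument of Step 1 gives compact containment. By \eqref{eq:mp} and \eqref{eq:mp2}, each $\la Y,\varphi\ra$ is tight, and its jumps are $O(n^{-2})$. So $Y^n$ is tight by Jakubowski's criterion \cite[Theorem 3.1]{J}, and its limit points are continuous.

Stopping the mass and passing to the limit gives the local martingale version of Definition~\ref{def:rsbm} for these $\varphi$. The case $g=1$ and Gronwall's lemma give square integrability. The martingale problem extends by continuity to all $g\in C(\TT^d)$, which covers the eigenfunctions. Uniqueness in law now proves (a).

\emph{Step 4: {\rm(a)} implies {\rm(c)}.} Let $d=2$. We have $\int_\alpha^T\|F^u\|_1\ls\alpha\log(T/\alpha)\to0$. Apply \eqref{eq:mp} with $g=1$ at time $t=\alpha$. Its left side tends to zero, because the limit in (a) is continuous and the $\varphi_n$ lie in a compact subset of $C(\TT^2)$. So do the martingale and the term with $H\varphi_n$. Hence $\int_0^\alpha\|F^u\|_1\to0$, and Step 2 gives (c).

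\emph{Step 5: {\rm(a)} and {\rm(c)} imply {\rm(b)} if $\mY_0\neq0$.} By \eqref{eq:laplace} and the comparison principle, $\EE\exp(-\la\mY_1,1\ra)$ is strictly decreasing in $a$. Suppose that $c_n^*-\mf c_n\ge a'>a$ along a subsequence. Then $Y^n$ dominates the process with constant $c_n^*-a'$. By Step 3 the latter converges to the rough super-Brownian motion for $\mH+a'$, which contradicts (a). The case $c_n^*-\mf c_n\le a'<a$ is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\mY_0\ne0$, the conditional law of $\mY_1$ is infinitely divisible by \eqref{eq:laplace}, and it is not deterministic. So the mass of $\mY_1$ is unbounded, whereas $\|Y^n_1\|_1\le K_n$. Together with Theorem~\ref{thm:main}, this proves i).

Let $d=2$ and assume \eqref{eq:range}. Taking $Y^n_0=1$ shows that a correct sequence must satisfy $c_n^*-\mf c_n\to0$. Since $Y_0^n\le K$, we always have $\|Y_0^n\|^2_{H^{-1}}\ls\log K$. If $Y_0^n=K1_B$ for a disc $B$ of area $1/K$, then every $0\le f\le Y_0^n$ of mass at least $1/2$ has $\|f\|_{H^{-1}}^2\gtrsim\log K$. Thus (c) holds for all initial data if and only if $L\log K/K\to0$, that is, $K/(L\ell)\to\infty$. This proves iii). Finally, ii) follows from $c_n-c_n^*\sim3c_n^2/(4K)$.
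\end{proof}

\section{Weak regularity estimates}\label{sec:weak}

\subsection{Expansion of local polynomials}
We use some standard bounds for the random walk generated by $\mA$, valid for $s\le T+1$. The measure $p_s$ is the sum of $e^{-n^2s}\delta_0$ and a density that is $\ls\bar s^{-d/2}$. Moreover,
\begin{equation}\label{eq:heat}
\begin{gathered}
\int|z|^3p_s(\mathrm dz)\ls\bar s^{3/2},\qquad(1+|z|\bar s^{-1/2})\,\Pi p_s(z)\ls\bar s^{-d/2},\\
\|p_s(\cdot+z)-p_s\|_1\ls(|z|+n^{-1})\,\bar s^{-1/2}.
\end{gathered}
\end{equation}
Writing $1-S_M=(1-S_M)(1-S_{M/2})^{20}$ and splitting $s$ into twenty parts, the last bound gives
\[
\|(1-S_M)p_s\|_1\ls\mathsf d_M(s):=(1+M^2s)^{-10}.
\]
The operator $\Delta_M$ annihilates products of at most three functions in the range of $S_{M/16}$. By telescoping we obtain, for $k\le3$ and $M>N$, the following fact.
\begin{itemize}
\item[(P)] $\Delta_M\prod_{i\le k}P_sg_i$ is a sum of $k$ terms $\Delta_M\prod_{i\le k}\mu_i*P_{s/2}g_i$, where the measures $\mu_i$ do not depend on the $g_i$ and $\prod_i\|\mu_i\|_1\ls\mathsf d_M(s)$.
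\end{itemize}

A \emph{monomial} is a field $K\prod_{i\le k}X(\cdot+z_i)$ with $1\le k\le3$. A \emph{polynomial} is an integral of monomials against a deterministic signed measure, whose total variation we call its \emph{mass}. We write $\mP(x)$ for a polynomial of mass $\ls x$. Every $\mP(x)$ is $\mO(x)$, since $0\le X\le1$.

Let $\Phi=K\prod_{i\le k}\mu_i*X$, with finite signed measures $\mu_i$, and put $\Phi^s=K\prod_iP_s\mu_i*X$. An event at $y$ changes $P_s\mu_i*X$ by $\ve n^{-2}J_i^y$, where
\[
J_i^y=P_s\mu_i*[(\mf t_y-X)\chi(\cdot-y)].
\]
It\^o's formula for $t'\mapsto\Phi^{t-t'}_{t'}$ therefore gives, for $r\le t$,
\begin{equation}\label{eq:ito}
\Phi_t=\Phi^r_{t-r}+\int_0^r\big(\mathsf B^s\Phi+\mathsf C^s\Phi+\mathsf E^s\Phi\big)_{t-s}\ud s+\mathsf M^r_t\Phi .
\end{equation}
We call $r$ the \emph{horizon}. Here $\mathsf M_t^r\Phi$ is a compensated sum of jumps over $(t-r,t]$, which we stop at $\sigma$, and
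\[
\mathsf B^s\Phi=\sum_i(\Pi P_s\mu_i*b)\prod_{j\ne i}P_s\mu_j*X .
\]
The It\^o correction $\mathsf C^s\Phi+\mathsf E^s\Phi$ is the sum, over $I\subset\{1,\dots,k\}$ with $|I|\ge2$, of
\begin{equation}\label{eq:contr}
K\ve\,(\ve n^{-2})^{|I|-2}\int\mathrm E_y\Big[\prod_{i\in I}J^y_i\Big]\ud y\ \prod_{j\notin I}P_s\mu_j*X ,
\end{equation}
where $\mathrm E_y$ averages over $\mf t_y$. We let $\mathsf C^s$ be this expression with $V=0$ in \eqref{eq:type}, and $\mathsf E^s$ the rest.

Expanding \eqref{eq:contr} shows that $\mathsf C^s\Phi$ is a polynomial of degree at most $k$. For any $j\in I$, the term indexed by $I$ has mass
\begin{equation}\label{eq:mass}
\ls\ve\,\big\|\Pi|P_s\mu_j|\big\|_\infty\prod_{i\ne j}\|P_s\mu_i\|_1 .
\end{equation}
Suppose that $\|\mu_i\|_1\ls1$. Then $\mathsf C^s\Phi=\mP(\ve\bar s^{-d/2})$, and $|\mathsf E^s\Phi|$ is bounded by $\ve\bar s^{-d/2}n^{-1}$ times an average of translates of $h$, up to a constant. In $d=2$ the term with $|I|=3$ is $\mP(\ve^2n^{-2}\bar s^{-2})$. Note that
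\[
\int_0^T\ve\bar s^{-d/2}\ud s\ls\ve L\to0 .
\]
This makes the iterations below converge geometrically.

Finally, let $d=2$, $|I|=2$ and $\mu_i=\chi^{*m}$ for $i\in I$. By \eqref{eq:heat} we may replace $J_i^y$ by $q_s(\cdot-y)(\mf t_y-\Pi X(y))$, with a relative error $(n^2\bar s)^{-1/2}$ in mass. So, for $V=0$,
\begin{equation}\label{eq:pair}
K\int\mathrm E_y[(J^y)^2]\ud y=q_s^2*\Theta+\mP\big(n^{-1}\bar s^{-3/2}\big).
\end{equation}
The mass of the error has time integral $O(1)$.

\subsection{A gain of one derivative}
Let $\mf p=\log K$ if $d=2$ and $K\le n$, and $\mf p=\infty$ otherwise. Then $K^{1/\mf p}\ls1$. Put $B_M=\nn{S_Mb}$. Test functions in this subsection depend only on the environment and take values in a Hilbert space.

\begin{lemma}\label{lem:dec}
Every $\Phi=\mP(1)$ can be written on $[0,\sigma]$ as $\Phi^{\rm fl}+\Phi^{\rm dr}$, where
\begin{align*}
\nn{\textstyle\sum_{M>N}\la f_M,\Delta_M\Phi^{\rm fl}\ra}^2&\ls\sum_{M>N}M^{-2}\|f_M\|_{\mf p}^2,\\
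\nn{\Delta_M\Phi^{\rm dr}}&\ls\sum_{M'\ge M}M'^{-2}B_{M'}+n^{-1}\nn h,\qquad M>N .
\end{align*}
\end{lemma}

\begin{proof}
Take $r=t$ in \eqref{eq:ito} and substitute the formula repeatedly into its $\mathsf C$ term. This writes $\Phi$ as a mixture, of bounded total variation, of time delays of the fields
\[
\big(\Psi_0^t+\mathsf M_t^t\Psi\big)+\int_0^t(\mathsf B^s\Psi+\mathsf E^s\Psi)_{t-s}\ud s ,
\]
with $\Psi$ a monomial. The bracket defines $\Phi^{\rm fl}$ and the integral defines $\Phi^{\rm dr}$. By (P),
\[
\nn{\Delta_M\mathsf B^s\Psi}\ls\mathsf d_M(s)\nn{P_{s/2}b}\ls\sum_{M'\ge M}\mathsf d_{M'}(s)B_{M'} .
\]
Integrating in $s$ proves the second bound.

Let $A(s)=\sum_M\mathsf d_M(s)\|f_M\|_{\mf p}$. Schur's test gives $\int A^2\ls\sum_MM^{-2}\|f_M\|_{\mf p}^2$. Since $Y\le K$ and its mass is bounded, $Y$ is bounded in the duals of $L^{\mf p}$ and $L^{\mf p/2}$. By (P), the term $\Psi^t_0$ thus contributes $\ls A(t)$.

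It remains to treat the martingale. Write the jump of $\Psi^s$ as a telescoping sum, in which one factor is a jump and the others are $P_s$ of functions with values in $[0,1]$. By (P), the jump of $\sum_M\la f_M,\Delta_M\Psi^s\ra$ is at most
\begin{equation}\label{eq:jump}
n^{-2}\,\Pi\big(|\mf t_y-X|\,A_s\big)(y),
\end{equation}
for a function $A_s\ge0$ that does not depend on $X$ and has $\|A_s\|_{\mf p}\ls A(s)$. As in \eqref{eq:qv}, the predictable bracket is $\ls\int A^2$.
\end{proof}

Define $X^s=q_s*X$ and
\[
\|f\|_\flat=\sum_{M\ge N}M^{-1}\|S_Mf\|_\infty .
\]
The identity $S_M(fg)=S_M(gS_{4M}f)+\sum_{M'\ge8M}S_M\big(\Delta_{M'}f\,(1-S_{M'/8})g\big)$ yields
\begin{equation}\label{eq:prod}
\|fg\|_\flat\ls\|f\|_\flat\big(\|g\|_\infty+N^{-1}\|\nabla g\|_\infty\big).
\end{equation}

\begin{proposition}\label{prop:weak}
We have $\nn{\Pi Y}^2\ls L$, and
\begin{equation}\label{eq:weak}
\nn{\la f,\Phi\ra}\ls N\|f\|_\flat\qquad\text{for every }\Phi=\mP(1).
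\end{equation}
If $d=2$, then $B_M\ls L^{-1/10}NM$ for $M\ge N$. Moreover, for $\vt=\Lambda^{-40}$,
\begin{equation}\label{eq:quad}
\nn{KX^\vt}^2\ls\ell,\qquad\EE\Big[\int_0^\sigma\big|\la f,K(X^\vt)^2\ra\big|\ud t\,\Big|\,\xi^n\Big]\ls\ell^2L^{-1/5}\|f\|_\flat .
\end{equation}
\end{proposition}

\begin{proof}
All quantities are finite for fixed $n$. By the supports of the Fourier transforms,
\begin{equation}\label{eq:b}
S_Mb=S_M(S_{16M}\xi^n\,S_{4M}h)-\mf c_nS_Mh+\sum_{M'\ge8M}S_M\big(S_{4M'}\xi^n\,\Delta_{M'}(h^{\rm fl}+h^{\rm dr})\big).
\end{equation}
To the part with $h^{\rm fl}$ we apply Lemma~\ref{lem:dec} with the $L^2$-valued functions $f_{M'}(x)=S_{4M'}\xi^n(x)\,S_M\delta_x$, noting that $\|S_M\delta_x\|_2\ls M^{d/2}$. In addition, \eqref{eq:sde} and \eqref{eq:qv} give
\begin{equation}\label{eq:lin}
\nn{\hat Y(k)}^2\ls\lambda_k^{-1}+\lambda_k^{-2}\nn{\hat b(k)}^2,\qquad k\ne0 .
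\end{equation}

\emph{Step 1: $d=2$.} Put $\mathsf y=\sqrt L+\nn{\Pi Y}$ and $\Sigma=\sum_{M\ge N}B_M/M$. Lemma~\ref{lem:good} gives $\|S_M\xi^n\|_{\mf p}\ls\sqrt{\mf q}M$. If $1/p=1/2-1/\mf p$, then $\|h\|_p\ls1+\|\Pi Y\|_2$, because $h\le K\wedge\Pi^mY$. Using Bernstein's inequality for the part with $h^{\rm dr}$, we find
\[
B_M\ls(\sqrt{\mf q}M+L)\,\mathsf y+\sqrt{\mf q}\,M^{2/\mf p}(\Sigma+\mathsf y).
\]
Since $\mf p\ge\ell$, we have $N^{2/\mf p}\ls1$. Summing over $M$ gives $\Sigma\ls\sqrt{\mf q}L\mathsf y+\sqrt{\mf q}N^{-1}\Sigma$, and the last term can be absorbed. Therefore
\[
B_M\ls(\sqrt{\mf q}+\mf qL/N)M\mathsf y\ls L^{-3/5}NM\mathsf y .
\]
By \eqref{eq:stop} for the frequencies below $N$, and by \eqref{eq:lin} for the others,
\[
\nn{P_s\Pi Y}\ls\sqrt\ell+\sqrt{\log(1+1/\bar s)}+L^{-3/5}\mathsf y .
\]
With $s=0$ this shows $\mathsf y\ls\sqrt L$. The bounds on $B_M$ and on $KX^\vt$ follow.

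\emph{Step 2: $d=1$.} Now $\|S_M\xi^n\|_\infty\ls M^{3/4}$. For $\Sigma=\max_{M\ge N}B_M/M$, equations \eqref{eq:b} and \eqref{eq:lin} give
\[
\Sigma\ls N^{-1/4}(1+\nn{\Pi Y}+\Sigma),\qquad\nn{\Pi Y}\ls\sqrt N+\Sigma/N,
\]
with constants independent of $N$. For a sufficiently large constant $N$, both quantities are bounded.

\emph{Step 3: Proof of \eqref{eq:weak}.} Write
\begin{equation}\label{eq:blocks}
\la f,\Phi\ra=\la S_Nf,\Phi\ra+\sum_{M>N}\la S_{2M}f,\Delta_M\Phi\ra .
\end{equation}
The first term is $\ls\|S_Nf\|_\infty\le N\|f\|_\flat$. For the sum use Lemma~\ref{lem:dec}, where now $\nn{\Delta_M\Phi^{\rm dr}}\ls N/M$.

\emph{Step 4: The quadratic term.} Take $\Phi=K(X^\vt)^2$ in \eqref{eq:blocks}. The first term contributes $\ve\ell N\|f\|_\flat$. In the sum we insert \eqref{eq:ito} with $r=t$, and list the contributions as multiples of $\|f\|_\flat$.

The initial term gives $N^{-1}$ by (P). The $\mathsf C$ terms have total mass $\ls\ve\ell$, so they give $\ve\ell N$ by \eqref{eq:weak}. The $\mathsf E$ terms give $\ve\ell$. By (P) we have $\|\Delta_M\mathsf B^s\Phi\|_1\ls\mathsf d_M(s)\|X^\vt\|_2\|P_{s/2}b\|_2$. So the $\mathsf B$ terms give $\ve\sqrt\ell N$ by the Cauchy--Schwarz inequality.

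For the martingale, let $\|g\|_\infty\le1$. The jump of $\la g,\Delta_M\Phi^s\ra$ is $\ls n^{-2}\mathsf d_M(s)\Pi|\mf t_y-X|(y)$, as in \eqref{eq:jump}. It is also
\[
\ls n^{-2}\big\la|J^y|,X^{\vt+s}+\ve\big\ra\le n^{-2}\big(\Pi q_{\vt+s}*X^{\vt+s}(y)+\ve\big).
\]
Multiplying these two bounds, the bracket grows at rate $\ls\mathsf d_M(s)\ve(\|KX^\vt\|_2^2+1)$. So the martingale gives $\sqrt{\ve\ell}$. All these contributions are $\ls\ell^2L^{-1/5}$.
\end{proof}

\section{Renormalisation of the selection}\label{sec:ren}

In the first two subsections $d=2$. For $\vt\in[1/n,1]$ we write $F\approx_\vt F'$ if, for all $k\in\mathbb Z^2$,
\[
\EE\sup_{t\le\sigma}\Big|\int_0^t\la F_s-F'_s,e_k\ra\ud s\Big|\ls L^C\sqrt\vt\,(1+|k|)^2 .
\]
This implies the bound $L^C\sqrt\vt$ in the norm of $(C^5)^*$.

Call $F$ \emph{tame} if $\nn{\la F,e_k\ra}\ls L^C(1+|k|)$. Let $\Phi=\mP(1)$, and let either $\zeta=1$, or $\zeta=\mu*\xi^>$ with $\mu$ deterministic and $\|\mu\|_1\ls1$. Then $\|\zeta\|_\flat\ls L^{3/2}$ by Lemma~\ref{lem:good}. So $\zeta\Phi$ is tame, by \eqref{eq:prod} and \eqref{eq:weak}. We use two rules repeatedly.
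\begin{itemize}
\item[(R1)] Up to $\approx_\vt$, a tame field may be delayed by at most $\vt$, set to zero on $[0,\vt]$, or translated by vectors of mean length $\ls\sqrt\vt$. This follows from the Cauchy--Schwarz inequality and $|e_k(z)-1|\ls|k||z|$.
\item[(R2)] $\zeta\,\mathsf M^r\Phi\approx_\vt0$ for $r\le\vt$. Indeed, by \eqref{eq:blocks} and the bracket bound in Lemma~\ref{lem:dec}, $\la\zeta e_k,\mathsf M^r_t\Phi\ra$ has variance $\ls L^C(1+|k|)^2$ for every $t$. Along a progression $t\in t'+r\mathbb N$ these variables are martingale differences. Apply Doob's inequality and integrate over $t'\in[r,2r]$.
\end{itemize}

\subsection{Local equilibrium}
Let $\mT^s=KX^s(1-X^s)(1-2X^s)$.

\begin{lemma}\label{lem:eq}
Let $s\le\vt$ and $\eta_s=\ve+\sqrt{\bar s/\vt}$, and write $\approx$ for $\approx_\vt$.
\begin{itemize}
\item[i)] For $\Psi=\mP(1)$ of degree at most two,
\[
\Psi\,\big(P_sX(\cdot+z)-P_sX(\cdot+z')\big)\approx\mP\big((1+|z-z'|\bar s^{-1/2})\eta_s\big).
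\]
\item[ii)] $h\approx\Theta+\mP(\ve)$ and $h\approx\omega(\vt)^{-1}KX^\vt(1-X^\vt)+\mP(\ve)$.
\item[iii)] $h(1-2X^s)\approx\omega(s)^2\omega(\vt)^{-3}\mT^\vt+\mP(\eta_s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:weak} gives $\nn{P_rb}\ls N^2r^{-1/2}$. With (R1) and (R2), formula \eqref{eq:ito} thus becomes
\begin{equation}\label{eq:neutral}
\Phi\approx\Phi^{r'}+\int_0^{r'}\mathsf C^r\Phi\ud r,\qquad r'\le\vt .
\end{equation}

i) Write the last factor as $\mu*X$, and put $x=|z-z'|+1/n$. By \eqref{eq:heat},
\[
\|P_r\mu\|_1\ls x(\bar s+r)^{-1/2},\qquad\big\|\Pi|P_r\mu|\big\|_\infty\ls x(\bar s+r)^{-3/2}.
\]
Use \eqref{eq:neutral} with horizon $\vt$. The first term is $\mP(x\vt^{-1/2})$. By \eqref{eq:mass}, the terms in which $I$ contains the last factor add up to $\mP(\ve x\bar s^{-1/2})$. The others form a mixture, of total variation $O(\ve L)$, of fields $\Psi'\,(P_r\mu*X)$. The measure $P_r\mu$ satisfies the same two bounds as $\mu$, so we can iterate.

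ii) The field $\bar X-\Pi X$ is an average of differences as in i), with $s=0$ and $|z-z'|\ls1/n$. Hence $\mathsf D\approx\mP(\ve)$ and $\mathsf D\,X(\cdot+z)\approx\mP(\ve)$ for all $z$. So $\Theta$ may be replaced by $h$ in what follows. By \eqref{eq:neutral}, \eqref{eq:pair} and (R1),
\[
h\approx KX^\vt(1-X^\vt)-\ve G(\vt)h+\mP(\ve).
\]

iii) Put $\mathcal J_s=h(1-2X^s)$ and expand it with horizon $s$. By i), the first term in \eqref{eq:neutral} is $\approx\mT^s+\mP(\eta_s)$. The terms in which $I$ contains the last factor have mass $\ls\ve\int_0^s(\bar s+r)^{-1}\ud r\le\ve$. By \eqref{eq:pair}, the remaining term is
\[
-\ve\int_0^s(q_r^2*\Theta)(1-2X^{s+r})\ud r+\mP(\ve).
\]
Use (R1) to move the convolution to the second factor, and then apply i). This gives
\[
\omega(s)\mathcal J_s\approx\mT^s+\mP(\eta_s).
\]
Next expand $\mT^s$ with horizon $\vt-s$. Half the second derivative of $x(1-x)(1-2x)$ is $-3(1-2x)$. By the same reasoning, and since $\int_0^\vt\eta_r\ud\omega(r)\ls\ve$,
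\[
\mT^s\approx\mT^\vt-3\ve\int_s^\vt(q_r^2*\Theta)(1-2X^r)\ud r+\mP(\ve)\approx\mT^\vt-3\int_s^\vt\mathcal J_r\ud\omega(r)+\mP(\ve).
\]
The difference $\mathcal J'_s=\mathcal J_s-\omega(s)^2\omega(\vt)^{-3}\mT^\vt$ therefore satisfies
\[
\omega(s)\mathcal J'_s\approx-3\int_s^\vt\mathcal J_r'\ud\omega(r)+\mP(\eta_s).
\]
Since $\omega(\vt)-1\to0$, iteration gives $\mathcal J'_s\approx\mP(\eta_s)$.
\end{proof}

\subsection{Small scales of the environment}
Let $W_0=S_{\Lambda_0}W$, $W_1=W-W_0$ and
\begin{equation}\label{eq:ctilde}
\tilde c=\int\EE[\xi^>W_1]=\gamma\sum_k\frac{\rho(k/\Lambda)(1-\rho(k/\Lambda))\hat\chi_Q(k)^2}{1+4\pi^2\nu|k|^2}=O(1).
\end{equation}

\begin{proposition}\label{prop:uv}
We have $\xi^>h\approx_\tau\mathsf a\,\mT^\tau+\mO(\ve L)$, where
\[
\mathsf a=\gamma c_n^*+\alpha\gamma g_0-\gamma^2\bar c_\Lambda-\gamma\tilde c .
\]
\end{proposition}

\begin{proof}
Write $\approx$ for $\approx_\tau$. Let $\zeta=\mu*\xi^>$ with $\|\mu\|_1\ls1$. Its averaged covariance with $\xi^n$ is
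\[
\Gamma(z)=\int\EE[\xi^n(x)\zeta(x+z)]\ud x=\mu*(1-S_\Lambda)\chi_Q^{*2}(z),\qquad\|\Gamma\|_1\ls1 .
\]
Call $\Phi=K\prod_i\mu_i*X$ \emph{local} if it has at most two factors, $\|\mu_i\|_1\ls1$, and the $\mu_i$ are supported in $\{|z|\le m/n\}$. We multiply \eqref{eq:ito}, with horizon $\tau^2=1/\Lambda$, by $\zeta$.

\emph{Step 1: The terms of the expansion.} The martingale is handled by (R2). The $\mathsf E$ term is $\mO(\ve L)$, since $|\zeta|\ls n$. If $|k|\le\Lambda/4$, then $\zeta e_k$ has only frequencies above $\Lambda/2$, and (P) gives $|\la\zeta e_k,\Phi^{\tau^2}\ra|\ls L^C(1+|k|)\Lambda^{-9}$. For $|k|>\Lambda/4$ we use tameness. Hence $\zeta\Phi^{\tau^2}\approx0$. The part of the $\mathsf B$ term containing $\mf c_n$ is $\mf c_n\tau^2$ times a tame field, so it is $\approx0$ as well.

The rest of the $\mathsf B$ term consists of fields $\zeta\,(g_1*(\xi^nh))\,(g_2*X)$, with $g_1=\Pi P_s\mu_i$ and $g_2=P_s\mu_j$. Suppose first that $g_2$ has a density $\ls1/\bar s$. Testing against $e_k$ gives $\int\la f_y,hX(\cdot+y)\ra\ud y$, where
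\[
f_y(x)=e_k(x)\,\xi^n(x)\int\zeta(x+z)e_k(z)g_1(z)g_2(z-y)\ud z .
\]
We replace $\xi^n(x)\zeta(x+z)$ by $\Gamma(z)$. By \eqref{eq:weak}, \eqref{eq:prod} and Lemma~\ref{lem:chaos}, the error is at most $L^C(1+|k|)$ times
\[
\int\|g_1g_2(\cdot-y)\|_2\ud y\ls\bar s^{-1}\int\|g_1g_2(\cdot-y)\|_1^{1/2}\ud y\ls\bar s^{-1/2}.
\]
In the last step we used the Cauchy--Schwarz inequality with weight $(1+|y|\bar s^{-1/2})^3$. Replacing $e_k(z)$ by $1$ costs a further $|k|\sup_z|z||g_1(z)|\ls|k|\bar s^{-1/2}$. Both errors are negligible after integration over $s\le\tau^2$. So the field may be replaced by
\begin{equation}\label{eq:mean}
h\int\Gamma(z)g_1(z)\,(g_2*X)(\cdot+z)\ud z=\mP(\bar s^{-1}\|g_2\|_1).
\end{equation}
If $\Phi$ has only one factor, the same holds with $1$ in place of $g_2*X$, because $\|g_1\|_2\ls\bar s^{-1/2}$. If $\mu_j$ is a point mass, then $g_2$ also has an atom of weight $e^{-n^2s}$. This atom contributes $\mO(1)$, since $|\zeta|,|\xi^n|\ls n$.

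\emph{Step 2: Two rough bounds.} For a local monomial $\Phi$, the field $\int_0^{\tau^2}\mathsf C^s\Phi\ud s$ is a mixture, of total variation $O(\ve L)$, of translates of local monomials. By (R1) the translations can be moved to $\zeta$. The terms \eqref{eq:mean} add up to $\mO(L)$. Iteration therefore gives
\begin{equation}\label{eq:rough}
\zeta\Phi\approx\mO(L)\qquad\text{for all local }\Phi .
\end{equation}
For $\Phi=\mathsf D$ we have $\mu_i=\chi^{*m}-\chi$ and $\|P_s\mu_i\|_1\ls(n^2\bar s)^{-1/2}$. Now the terms \eqref{eq:mean} add up to $\mO(1)$, and the $\mathsf C$ term has mass $\ls\ve$ by \eqref{eq:mass}. With \eqref{eq:rough} we get $\zeta\mathsf D\approx\mO(1)$.

\emph{Step 3: The main term.} Let $\mathsf k=\int_0^{\tau^2}q_s^2\ud s$. Apply Step 1 to $h$. Use \eqref{eq:pair} for the $\mathsf C$ term, and Step 2 both for the error in \eqref{eq:pair} and for $\Theta-h=\mathsf D$. This gives
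\[
(\zeta+\ve\mathsf k*\zeta)\,h\approx\int_0^{\tau^2}\!\!\int\Gamma(z)\,\Pi q_s(z)\,h\,\big(1-2X^s(\cdot+z)\big)\ud z\ud s+\mO(\ve L).
\]
Choose $\mu=\sum_{j\ge0}(-\ve\mathsf k)^{*j}$, so that the left side is $\xi^>h$. On the right apply Lemma~\ref{lem:eq} i) and iii) with $\vt=\tau$. By \eqref{eq:heat} the errors have mass $\ls\int_0^{\tau^2}\eta_s\bar s^{-1}\ud s\ls\ve L+\sqrt\tau$. Hence $\xi^>h\approx\mathsf a'\mT^\tau+\mO(\ve L)$, where by Parseval's identity
\[
\mathsf a'=\gamma^3\sum_k\frac{\hat\chi(k)^{m+1}\hat\chi_Q(k)^2(1-\rho(k/\Lambda))}{1+\ve\hat{\mathsf k}(k)}\int_0^{\tau^2}e^{-s\lambda_k}\omega(s)^2\ud s .
\]

\emph{Step 4: The constant.} We have
\[
\big|\widehat{q_s^2}(k)-\widehat{q_s^2}(0)\big|\ls|k|\bar s^{-1/2},\qquad\big|\widehat{q_s^2}(k)\big|\ls\bar s^{-1}e^{-cs\lambda_k}.
\]
The second bound uses $\lambda_{k'}+\lambda_{k-k'}\gtrsim\lambda_k$. Put $\omega_k=\omega((1+\lambda_k)^{-1})$. For $|k|\ge\Lambda$ it follows that $1+\ve\hat{\mathsf k}(k)=\omega_k+O(\ve)$. By \eqref{eq:G}, the time integral in $\mathsf a'$ equals $(1+\lambda_k)^{-1}(\omega_k^2+O(\ve+\Lambda^{-1}))$. So, up to $O(\ve L+L/\Lambda)$,
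\[
\mathsf a'=\gamma^3\sum_k\frac{\hat\chi(k)^{m+1}\hat\chi_Q(k)^2}{1+\lambda_k}\big(1-\rho(k/\Lambda)\big)\omega_k,
\qquad\omega_k=1+\frac\ve{4\pi\nu}\log_+\frac n{1+|k|}+O(\ve).
\]
Without the cutoff, this sum equals
\[
c_n+\frac{\ve}{8\pi^2\nu^2}\int_1^n\log\frac nr\,\frac{\mathrm dr}r+O(\ve L)=c_n+\frac{\ve c_n^2}4+O(\ve L)=(1+\theta)^2c_n^*+O(\ve L).
\]
On the support of $\rho(\cdot/\Lambda)$ we have $\omega_k=\gamma^{-1}+O(\ve\ell)$. So the cutoff lowers $\mathsf a'$ by $\gamma^2\bar c_\Lambda+\gamma\tilde c+O(\ve\ell^2+1/n)$. Finally $\gamma(1+\theta)=1+\gamma\ve g_0$, whence
\[
\gamma^3(1+\theta)^2c_n^*=\gamma c_n^*+\alpha\gamma g_0+O(\ve L).
\]
We conclude that $\mathsf a'=\mathsf a+O(\ve L+L/\Lambda)$, which proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eff}}
The bounds on $\Pi Y$ and $S_Mb$ are part of Proposition~\ref{prop:weak}. Let $\varphi=e^W\psi$ be admissible. Then $\|\nabla\varphi\|_\infty\ls N$, by interpolation and Lemma~\ref{lem:good}. By \eqref{eq:sde} and Taylor's formula, the drift of $\la Y,\varphi\ra$ is
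\begin{equation}\label{eq:drift}
\la Y,\nu\Delta\varphi\ra+\la S_\Lambda\xi^n\,\varphi,h\ra+\la(\xi^>-\mf c_n)\varphi,h\ra+O(\Lambda^{10}/n).
\end{equation}

\emph{Step 1: $d=1$.} Since $\|\xi^>\|_\flat\ls\Lambda^{-1/4}$, the term with $\xi^>$ tends to zero by \eqref{eq:prod} and \eqref{eq:weak}. In the other terms, replacing $h$ by $Y$ costs $\Lambda^2(\ve\|\Pi Y\|_2^2+1/n)$, whose time integral tends to zero in mean. This proves i).

\emph{Step 2: $d=2$, large scales of the environment.} Let $\vt=\Lambda^{-40}$, so that $\omega(\vt)^{-1}=\gamma+O(\ve\ell)$. By Lemma~\ref{lem:eq} ii) and (R1), both $h$ and $\Theta$ are
\[
\approx_\vt\gamma Y-\omega(\vt)^{-1}K(X^\vt)^2+\mP(\ve\ell).
\]
With \eqref{eq:quad} this proves iii). The function $f=S_\Lambda\xi^n\,\varphi$ satisfies $\|f\|_{C^5}\ls\Lambda^{17}$ and $\|f\|_\flat\ls\ell^{3/2}$. Hence $\la f,h\ra$ may be replaced by $\gamma\la f,Y\ra$. The error in $\approx_\vt$ goes into $\mf r'$. By \eqref{eq:weak} and \eqref{eq:quad}, the other two terms contribute $O(\ell^4L^{-1/5})$ to $\EE\int|\mf r|$.

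\emph{Step 3: $d=2$, small scales of the environment.} Let $\varphi_0=e^{W_0}S_{\Lambda_0}\psi$. Then $\|\varphi-\varphi_0\|_\infty\ls L^C/\Lambda_0$ and $\|\varphi_0\|_{C^5}\ls L^C\Lambda_0^5$. Moreover,
\[
\xi^>\varphi-(\xi^>+\tilde c)\varphi_0=\xi^>e^W(1-S_{\Lambda_0})\psi+\xi^>(e^{W_1}-1-W_1)\varphi_0+(\xi^>W_1-\tilde c)\varphi_0 .
\]
By Lemma~\ref{lem:good}, $\|W_1\|_\infty\ls L/\Lambda_0$ and $\|\nabla W_1\|_\infty\ls L$. So the factors multiplying $\xi^>$ in the first two terms have $C^1$ norm $\ls L^C\Lambda_0^{-1/2}$. By \eqref{eq:prod} and Lemma~\ref{lem:good}, the whole right side has $\flat$-norm $\ls L^C\Lambda_0^{-1/2}$. By \eqref{eq:weak}, its pairing with $h$ is negligible for large $C_0$.

Since $\sqrt\tau=\Lambda_0^{-6}$, we may test Proposition~\ref{prop:uv} and Lemma~\ref{lem:eq} ii), with $\vt=\tau$, against $\varphi_0$. Also $\|KX^\tau-\sY\|_\infty\ls1/n$. Up to errors allowed in $\mf r$ and $\mf r'$, the third term of \eqref{eq:drift} is therefore the pairing of $\varphi$ with
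\[
\big(\mathsf a+\gamma\tilde c-\gamma\mf c_n\big)(\sY-\ve\sY^2)-2\ve\mathsf a\,(\sY^2-\ve\sY^3)+\mO(\ve L).
\]
The first coefficient equals $\gamma a_n-\gamma^2\bar c_\Lambda+\alpha\gamma g_0$, which is $O(\ell)$. Also $2\ve\mathsf a=\alpha+O(\ve\ell)$. By \eqref{eq:stop}, terms of size $\ve\ell\sY^2$ contribute $O(\ve\ell^2)$ to $\int|\mf r|$. In the linear term, $\sY$ may be replaced by $Y$ at cost $\ell N\sqrt\tau$. What remains is
\[
(\gamma a_n-\gamma^2\bar c_\Lambda)Y-\alpha(\sY^2-\ve\sY^3-\gamma g_0Y)+\mO(\alpha).
\]
Together with \eqref{eq:drift} and Step 2, this proves ii). \qed

\appendix
\section{Stochastic bounds on the environment}

For $p\ge2$ and deterministic $g\in L^2(\TT^d)$, $A\in L^2(\TT^{2d})$, we have
\begin{equation}\label{eq:hw}
\|\la g,\xi^n\ra\|_{L^p(\PP)}\ls\sqrt p\,\|g\|_2,\qquad
\big\|\la A,\xi^n\otimes\xi^n-\EE[\xi^n\otimes\xi^n]\ra\big\|_{L^p(\PP)}\ls p\,\|A\|_2 .
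\end{equation}
These are the Hoeffding and Hanson--Wright \cite{RV} inequalities for independent bounded variables, since averaging over cubes decreases $L^2$ norms.

\begin{lemma}\label{lem:chaos}
Let $d=2$ and $\Xi=(\mu*\xi^n)(g*\xi^n)$, with $\mu$ a finite signed measure and $g\in L^2$. Then $\EE\|\Xi-\int\EE\Xi\|_\flat\ls L^2\|\mu\|_1\|g\|_2$.
\end{lemma}

\begin{proof}
The norm is translation invariant, so we may take $\mu=\delta_0$. The function $\EE\Xi$ is $\frac1n$-periodic. Hence $S_M\EE\Xi=\int\EE\Xi$ for $M<\bar n$. For such $M$, the value $S_M\Xi(x)$ is a quadratic form whose kernel has $L^2$ norm $\ls M\|g\|_2$. By \eqref{eq:hw} with $p=L$ and Bernstein's inequality,
\[
\EE\|S_M(\Xi-\EE\Xi)\|_\infty\ls LM\|g\|_2 .
\]
For $M=\bar n$ use $|\xi^n|\le2n$ and $\EE\|g*\xi^n\|_\infty\ls\sqrt L\|g\|_2$. The latter follows from \eqref{eq:hw} on a grid of mesh $n^{-3}$, because $\|\xi^n(\cdot+z)-\xi^n\|_2^2\ls n^3|z|$. Summing over the $O(L)$ values of $M$ completes the proof.
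\end{proof}

\begin{lemma}\label{lem:good}
The pair $(W,U)$ converges in law in $\mC^{1-\kappa}\times\mC^{-\kappa}$ to the pair $(W_\infty,U_\infty)$ for which
\[
e^{-W_\infty}(\mH+a)e^{W_\infty}=\nu\Delta+2\nu\nabla W_\infty\cdot\nabla+U_\infty,\qquad W_\infty=(1-\nu\Delta)^{-1}\xi .
\]
For every $\varsigma>0$ there are events $\mathcal G_n$, determined by $\xi^n$ and of probability at least $1-\varsigma$, on which the following holds for all dyadic $M\le\bar n$:
\[
\|W\|_{\mC^{1-\kappa}}+\|U\|_{\mC^{-\kappa}}\ls1,\qquad\|S_M\xi^n\|_\infty\ls M^{d/2}\sqrt{\log2M},
\]
and, if $d=2$,
\[
\|S_M\xi^n\|_{\mf p}\ls\sqrt{\mf q}\,M,\qquad\|\xi^>W_1-\tilde c\|_\flat\ls L^2/\Lambda_0 .
\]
\end{lemma}

\begin{proof}
The function $\EE U$ is $\frac1n$-periodic and has frequencies at most $4\Lambda$, so it is constant. A direct computation shows that it converges, to the same limit as for mollified Gaussian noise. The Littlewood--Paley block of $|\nabla W|^2-\EE|\nabla W|^2$ at frequency $M$, evaluated at a point, is a quadratic form. Its kernel has squared $L^2$ norm
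\[
\ls\sum_{|k+k'|\ls M}(1+|k|)^{-2}(1+|k'|)^{-2}\ls(\log2M)^2 .
\]
By \eqref{eq:hw} and Besov embedding, $(W,U)$ is tight. The part of this sum with $|k|\vee|k'|>M'$ tends to zero as $M'\to\infty$. So every Fourier coefficient of $(W,U)$ is approximated, uniformly in $n$, by a polynomial in finitely many Fourier coefficients of $\xi^n$. These converge jointly to those of $\xi$ by the central limit theorem. The limit is thus the same as for mollified Gaussian noise, and Lemma~\ref{lem:semi} i) identifies the corresponding operator with $\mH+a$.

The bound on $\|S_M\xi^n\|_\infty$ follows from \eqref{eq:hw} with $p\asymp\log2M$, Bernstein's inequality and a union bound. It implies the $L^{\mf p}$ bound when $\mf p=\infty$. If $\mf p=\log K$, then by \eqref{eq:hw} and Markov's inequality the $L^{\mf p}$ bound fails for a given $M$ with probability at most $K^{-1}$, and $L/K\to0$. The last bound follows from Lemma~\ref{lem:chaos} and \eqref{eq:ctilde}, because $W_1=g*\xi^n$ with $\|g\|_2\ls1/\Lambda_0$.
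\end{proof}

\end{document}
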